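\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fin}{\mathcal{P}_f}
\DeclareMathOperator{\dom}{dom}

\title{An elementary proof of Beiglb\"ock's variant of the Hales--Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10}

\begin{document}

\begin{abstract}
M.~Beiglb\"ock extended the Hales--Jewett Theorem by letting one of the variable positions of a combinatorial line range over a member of a prescribed partition regular family. He used minimal idempotent ultrafilters and raised the problem of finding an elementary argument. We give a short self-contained proof. It is one induction on the number of letters and needs only K\"onig's Lemma and the pigeonhole principle.
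\end{abstract}

\maketitle

\section{Introduction}

By a theorem of van der Waerden \cite{W}, arithmetic progressions of every length occur in one colour class whenever $\N=\{1,2,\ldots\}$ is finitely coloured. A.~Hales and R.~Jewett \cite{HJ} showed that this is a special case of a statement about words.

Let $\Sigma$ be an \emph{alphabet}, that is, a nonempty finite set. We write $L(\Sigma)$ for the set of \emph{located words}, the maps $\alpha:\dom\alpha\to\Sigma$ whose domain is a finite, possibly empty, subset of $\N$. Maps are identified with their graphs, so words with disjoint domains can be joined by taking their union, and $\gamma\times\{s\}$ is the word with the letter $s$ at every position of $\gamma$. The nonempty finite subsets of $\N$ form the set $\Fin(\N)$.

\begin{theorem}[Hales--Jewett]\label{hj}
Every finite colouring of $L(\Sigma)$ is constant on a set $\{\alpha\cup(\gamma\times\{s\}):s\in\Sigma\}$, where $\alpha\in L(\Sigma)$ and $\gamma\in\Fin(\N)$ is disjoint from $\dom\alpha$.
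\end{theorem}

Another extension of van der Waerden's Theorem mixes addition with multiplication. It follows from a density theorem of V.~Bergelson \cite{B}, and an algebraic proof appears in \cite{BBHS}.

\begin{theorem}[Bergelson]\label{geo}
Given $k\in\N$, every finite colouring of $\N$ is constant on a set $\{b(a+id)^j:0\le i,j\le k\}$ with $a,b,d\in\N$.
\end{theorem}

M.~Beiglb\"ock \cite[Theorem 3]{Bei} found a common source for these two results. A family $\F$ of subsets of $\N$ is \emph{partition regular} if each finite colouring of $\N$ is constant on some member of $\F$.

\begin{theorem}[Beiglb\"ock]\label{main}
Suppose that $\F$ is a partition regular family of finite subsets of $\N$, none of which is a singleton. Then every finite colouring of $L(\Sigma)$ is constant on a set
\[
\big\{\alpha\cup\big((\gamma\cup\{t\})\times\{s\}\big): s\in\Sigma,\ t\in F\big\},
\]
where $\alpha\in L(\Sigma)$, $\gamma\in\Fin(\N)$, $F\in\F$, and no two of the sets $\dom\alpha$, $\gamma$, $F$ meet.
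\end{theorem}

Fixing $t$ gives Theorem \ref{hj}. To obtain Theorem \ref{geo} as in \cite{Bei}, take $\Sigma=\{0,\ldots,k\}$, let $\F$ consist of the progressions with $k+1$ terms, and give a word $w$ the colour of the number $\prod_{n\in\dom w}n^{w(n)}$. The words in Theorem \ref{main} then become the numbers $b(gt)^s$, where $b$ is the number attached to $\alpha$ and $g=\prod_{n\in\gamma}n$, and $gF$ is again a progression. Further applications can be found in \cite{Bei,CG,GG}.

The proof in \cite{Bei} takes place in the Stone--\v Cech compactification of the partial semigroup of located words. It uses the smallest ideal, minimal idempotents, extensions of the substitution homomorphisms, and a lemma on piecewise syndetic sets. That paper closes by expressing the wish for an elementary proof. Beiglb\"ock later gave such a proof of a related theorem of Furstenberg and Glasner \cite{Bei2}, but we know of none for Theorem \ref{main}. The purpose of this note is to supply one. We assume neither Theorem \ref{hj} nor van der Waerden's Theorem.

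\section{Preliminaries}

We first describe the argument and its origins. The classical colour focusing proof of Theorem \ref{hj} (see \cite{HJ,GRS}) adds one letter at a time. It finds lines in several consecutive blocks of positions, starting with the last block, and then glues some of them together by the pigeonhole principle. We use this scheme unchanged, phrasing it in terms of letters that the colouring cannot tell apart, as is familiar from Shelah's proof \cite{Sh}. An ultrafilter form of the same induction, which does not involve a family $\F$, appears in \cite{G}.

What we add is a stronger induction hypothesis: for \emph{every} letter $s$, including those not yet treated, the colour must be independent of the position $t\in F$. At the start of the induction this comes directly from the partition regularity of $\F$. It survives the gluing because only the last of the glued blocks needs to keep its moving position. The moving positions of the other blocks are frozen and become part of $\gamma$.

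From now on $\Sigma$ and $\F$ are as in Theorem \ref{main}. We assume that $\emptyset\notin\F$, since the theorem is trivial otherwise. For integers $0\le m\le M$, put $(m,M]=\{m+1,\ldots,M\}$ and let $L(m,M]$ be the finite set of words whose domain is contained in $(m,M]$. An \emph{$r$-colouring} is a map taking at most $r$ values.

The following lemma is the usual compactness principle. The device of giving new colours to $1,\ldots,m$ is taken from \cite{Bei}.

\begin{lemma}\label{compact}
For all $r\ge1$ and $m\ge0$ there is $M>m$ such that every $r$-colouring of $(m,M]$ is constant on some $F\in\F$ with $F\subseteq(m,M]$.
\end{lemma}

\begin{proof}
Otherwise, for each $M>m$ some map $(m,M]\to\{1,\ldots,r\}$ is constant on no member of $\F$. This property passes to restrictions, and the members of $\F$ are finite. So K\"onig's Lemma gives an $r$-colouring of $\{n:n>m\}$ that is constant on no member of $\F$. Give each of $1,\ldots,m$ a new colour of its own. As $\F$ contains no singletons, the resulting colouring of $\N$ contradicts partition regularity.
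\end{proof}

\section{Proof of the main Theorem}

A \emph{pattern in} $(m,M]$ is a triple $P=(\alpha,\gamma,F)$ consisting of a nonempty word $\alpha$, a set $\gamma\in\Fin(\N)$ and a set $F\in\F$, such that $\dom\alpha$, $\gamma$, $F$ are pairwise disjoint subsets of $(m,M]$. For $s\in\Sigma$ and $t\in F$ put
\[
P(s,t)=\alpha\cup\big((\gamma\cup\{t\})\times\{s\}\big),\qquad P(s)=P(s,\min F).
\]
Given $A\subseteq\Sigma$, we call $P$ \emph{$A$-good} for a colouring $c$ if
\begin{enumerate}
\item[(i)] $c(P(s,t))=c(P(s))$ for all $s\in\Sigma$ and $t\in F$, and
\item[(ii)] $c(P(s))$ is the same for all $s\in A$.
\end{enumerate}

\begin{lemma}\label{key}
Let $\emptyset\ne A\subseteq\Sigma$. For all $r\ge1$ and $m\ge0$ there is $M>m$ such that every $r$-colouring $c$ of $L(m,M]$ has an $A$-good pattern in $(m,M]$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, for all $r$ and $m$ at once.

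If $A=\{a\}$, only (i) matters. Take $M$ from Lemma \ref{compact}, applied to $r^{|\Sigma|}$ and $m+2$, and put $\alpha=\{(m+1,a)\}$ and $\gamma=\{m+2\}$. Colour $t\in(m+2,M]$ by the list of the colours $c(\alpha\cup((\gamma\cup\{t\})\times\{s\}))$, $s\in\Sigma$. Any monochrome $F\in\F$ gives a pattern $(\alpha,\gamma,F)$ satisfying (i).

Now assume the lemma for $A$, and fix $a\in A$ and $b\in\Sigma\setminus A$. We prove it for $A\cup\{b\}$. Put $m_0=m$. For $i=1,\ldots,r$ let $m_i$ be the number given by the induction hypothesis for the starting point $m_{i-1}$ and for $r^{|L(m,m_{i-1}]|}$ colours. Let $M=m_r$, and let $c$ be an $r$-colouring of $L(m,M]$.

We choose patterns $P_i=(\alpha_i,\gamma_i,F_i)$ in $(m_{i-1},m_i]$ in the order $i=r,\ldots,1$, writing
\[
z_i=P_{i+1}(a)\cup\cdots\cup P_r(a),\qquad z_r=\emptyset .
\]
Once $z_i$ is known, colour $w\in L(m_{i-1},m_i]$ by the list of the colours $c(u\cup w\cup z_i)$, $u\in L(m,m_{i-1}]$. By the choice of $m_i$, this colouring has an $A$-good pattern $P_i$. Since $P_i(a)\cup z_i=z_{i-1}$, we get for every $u\in L(m,m_{i-1}]$
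\begin{align}
c(u\cup P_i(s,t)\cup z_i)&=c(u\cup P_i(s)\cup z_i) &&(s\in\Sigma,\ t\in F_i),\label{move}\\
c(u\cup P_i(s)\cup z_i)&=c(u\cup z_{i-1}) &&(s\in A).\label{swap}
\end{align}

Put $x_i=P_1(b)\cup\cdots\cup P_i(b)$ and $x_0=\emptyset$. Two of the $r+1$ words $x_i\cup z_i$, $0\le i\le r$, have the same colour, say
\begin{equation}\label{pigeon}
c(x_p\cup z_p)=c(x_q\cup z_q),\qquad p<q.
\end{equation}
Glue the patterns $P_{p+1},\ldots,P_q$ into $P=(\alpha,\gamma,F_q)$, where
\[
\alpha=x_p\cup\alpha_{p+1}\cup\cdots\cup\alpha_q\cup z_q,\qquad
\gamma=\gamma_q\cup\bigcup_{p<i<q}\big(\gamma_i\cup\{\min F_i\}\big).
\]
The $P_i$ lie in disjoint intervals, so $P$ is a pattern in $(m,M]$, and
\[
P(s,t)=x_p\cup P_{p+1}(s)\cup\cdots\cup P_{q-1}(s)\cup P_q(s,t)\cup z_q .
\]
Condition (i) for $P$ is a case of \eqref{move} with $i=q$. For $s\in A$, applying \eqref{swap} with $i=q,q-1,\ldots,p+1$ in turn gives $c(P(s))=c(x_p\cup z_p)$. Finally $P(b)=x_q\cup z_q$, which has this same colour by \eqref{pigeon}. Hence $P$ is $(A\cup\{b\})$-good.
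\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given an $r$-colouring of $L(\Sigma)$, apply Lemma \ref{key} with $A=\Sigma$ and $m=0$ to its restriction to $L(0,M]$. For the resulting pattern $P=(\alpha,\gamma,F)$, conditions (i) and (ii) say that all the words $P(s,t)$, $s\in\Sigma$, $t\in F$, have one colour.
\end{proof}

\begin{remark}
If the Hales--Jewett Theorem is granted, the induction can be omitted. We use its finite form \cite{HJ}: there is $n$ such that every $r$-colouring of $\Sigma^n$ is constant on a line, meaning a set obtained by fixing the coordinates outside a nonempty set $V\subseteq\{1,\ldots,n\}$ and giving all coordinates in $V$ a common letter $s\in\Sigma$.

Let $c$ be an $r$-colouring of $L(\Sigma)$ and let $m_0=0$. For $i=1,\ldots,n$ take $m_i$ from the one-letter case of Lemma \ref{key}, with starting point $m_{i-1}$ and $r^{|L(0,m_{i-1}]|\cdot|\Sigma|^{n-i}}$ colours. For $i=n,\ldots,1$ choose a pattern $P_i$ in $(m_{i-1},m_i]$ that satisfies (i) when $w$ is coloured by the list of all
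\[
c\big(u\cup w\cup P_{i+1}(s_{i+1})\cup\cdots\cup P_n(s_n)\big),\qquad u\in L(0,m_{i-1}],\ \ s_{i+1},\ldots,s_n\in\Sigma .
\]
Colour $(s_1,\ldots,s_n)$ by $c(P_1(s_1)\cup\cdots\cup P_n(s_n))$, take a monochrome line, and pick $q\in V$. In the words belonging to this line, replacing $P_q(s)$ by $P_q(s,t)$ with $t\in F_q$ leaves the colour unchanged. The words so obtained form a set as in Theorem \ref{main}, with $F=F_q$.
\end{remark}

\end{document}
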